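\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dist}{\mathrm{dist}_M}

\title{A short proof of the local scaling asymptotics
for Gutzwiller-T\"{o}plitz kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Paoletti's scaling asymptotics for the
Gutzwiller-T\"{o}plitz kernel of a Hamiltonian with holomorphic flow on a
quantized compact K\"{a}hler manifold. The expansion, its remainder estimate,
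and the degree and parity of its coefficients all come from one application
of Taylor's formula in the variable $k^{-1/2}$. The proof uses neither the
stationary phase lemma nor cut-offs depending on $k$, and works in arbitrary
Heisenberg coordinates. We also prove the accompanying decay estimate and
trace formula.
\end{abstract}

\section{Introduction}

Let $L$ be a positive Hermitian holomorphic line bundle, with curvature
$\Theta$, on a compact connected $d$-dimensional complex manifold $(M,J)$.
Lengths and volumes on $M$ refer to the K\"{a}hler form
$\omega=(i/2)\Theta$. Let $\pi:X\to M$ be the unit circle bundle of $L^\vee$
and $\alpha$ its connection form, so that $\dd\alpha=2\,\pi^*\omega$. We write
$m_x=\pi(x)$, and give the fibres of $X$ unit mass. Holomorphic sections of
$L^{\otimes k}$ form a space $H(X)_k\subseteq L^2(X)$ of functions of weight
$k$ under the circle action. The kernel $\Pi_k(x,y)$ of the orthogonal
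projector onto $H(X)_k$ is the level-$k$ Szeg\"{o} kernel.

A function $f\in\mathcal{C}^\infty(M,\R)$ has a Hamiltonian vector field
$\upsilon_f$ on $M$ and a contact vector field $\widetilde\upsilon_f$ on $X$:
$$
\dd f=2\,\omega(\upsilon_f,\cdot),\qquad
\widetilde\upsilon_f=\upsilon_f^\sharp-f\,\partial_\theta .
$$
Here $\sharp$ denotes the horizontal lift and $\partial_\theta$ generates the
circle action. Call their flows $\phi^M$ and $\phi^X$, and put
$m_\tau=\phi^M_{-\tau}(m)$ and $x_\tau=\phi^X_{-\tau}(x)$. The flow $\phi^X$
preserves $\alpha$ and commutes with the circle action.

We assume throughout that $f$ is \emph{compatible}, meaning that every
$\phi^M_\tau$ is holomorphic. Then $i\,\widetilde\upsilon_f$ restricts to a
self-adjoint operator on $H(X)_k$. Let $\lambda_{kj}$ be its eigenvalues and
$e_{kj}$ a corresponding orthonormal basis. For $E\in\R$ and
$\chi\in\mathcal{C}^\infty_0(\R)$, the \emph{Gutzwiller-T\"{o}plitz kernel} is
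$$
\G_k(x,y)=\sum_j\widehat\chi(kE-\lambda_{kj})\,e_{kj}(x)\,\overline{e_{kj}(y)},
\qquad
\widehat\chi(\lambda)=\int_\R e^{-i\tau\lambda}\chi(\tau)\,\dd\tau .
$$

Borthwick, Paul and Uribe \cite{bpu} found the asymptotics of kernels of this
type at fixed points of $X\times X$. Paoletti \cite{p4} described $\G_k$ at
the scale $k^{-1/2}$ around the locus where it concentrates. Our purpose is
to give a simpler proof of this description, which is Theorem
\ref{thm:scaling} below. We include the other two theorems of \cite{p4}, with
the same numbering. No result of that paper is used.

The first theorem locates the concentration. Set
$m^\chi=\{m_\tau:\tau\in\mathrm{supp}(\chi)\}$ and
$$
\Delta(x,y)=\max\big\{\dist(m_y,m_x^\chi),\,|f(m_x)-E|\big\}.
$$

\begin{thm}\label{thm:decay}
For every $N\ge0$ there is $C_N>0$ such that, for all $x,y\in X$ and $k\ge1$,
$$
|\G_k(x,y)|\le C_N\,k^d\,\big(1+\sqrt k\,\Delta(x,y)\big)^{-N}.
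$$
In particular, given $C,\epsilon>0$, we have $\G_k=O(k^{-\infty})$ uniformly
on the set where $\Delta\ge C\,k^{\epsilon-1/2}$.
\end{thm}

Near the locus $\Delta=0$, the kernel is governed by the following exponent.

\begin{defn}\label{defn:Q}
If $\upsilon_f(m)\neq0$, split each $\bw\in T_mM$ as
$\bw_{\mathrm v}+\bw_{\mathrm t}+\bw_{\mathrm h}$, where
$\bw_{\mathrm v}\in\R\,\upsilon_f(m)$, $\bw_{\mathrm t}\in\R\,J\upsilon_f(m)$,
and $\bw_{\mathrm h}$ is orthogonal to both lines. Put
\begin{align*}
\psi_2(\bw_1,\bw_2)&=-i\,\omega(\bw_1,\bw_2)-\tfrac12\|\bw_1-\bw_2\|^2,\\
\Q(\bw_1,\bw_2)&=\psi_2(\bw_{1\mathrm h},\bw_{2\mathrm h})
-\|\bw_{1\mathrm t}\|^2-\|\bw_{2\mathrm t}\|^2\\
&\qquad+i\,\omega(\bw_{1\mathrm v},\bw_{1\mathrm t})
-i\,\omega(\bw_{2\mathrm v},\bw_{2\mathrm t}).
\end{align*}
\end{defn}

We use the Heisenberg local coordinates (HLC) of \cite{sz}, recalled in
\S\ref{sctn:szego}. In a system centered at $x$, the point with coordinates
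$(\theta,\bw)\in\R\times\C^d$ is written $x+(\theta,\bw)$.

Suppose that $\Delta(x,y)=0$ and $\upsilon_f(m_x)\neq0$, and fix any HLC
systems centered at $x$ and at $y$. The orbit of $m_x$ is an immersed curve,
so only finitely many $\tau\in\mathrm{supp}(\chi)$ satisfy $(m_x)_\tau=m_y$.
Call them $\tau_a$, $a\in\mathcal A$. Define $e^{i\vartheta_a}$ by
$x_{\tau_a}=e^{i\vartheta_a}y$, and let $A_a$ be the unitary matrix of
$\dd_{m_x}\phi^M_{-\tau_a}$ in the two charts. We abbreviate
$\bv=(\bv_1,\bv_2)\in\C^d\times\C^d\cong\R^{4d}$ and
$\langle\bv\rangle=1+\|\bv\|$.

\begin{thm}\label{thm:scaling}
In this situation there are $\delta>0$ and polynomials $P_{aj}$ on $\R^{4d}$
such that for every $N\ge1$, uniformly for $\|\bv\|\le\delta\sqrt k$,
\begin{align*}
&\G_k\left(x+\Big(\theta_1,\frac{\bv_1}{\sqrt k}\Big),\,
y+\Big(\theta_2,\frac{\bv_2}{\sqrt k}\Big)\right)
=\frac{\sqrt2}{\|\upsilon_f(m_x)\|}\left(\frac k\pi\right)^{d-1/2}
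e^{ik(\theta_1-\theta_2)}\\
&\quad\cdot\left[\sum_{a\in\mathcal A}
e^{ik(\vartheta_a-\tau_aE)+\Q(A_a\bv_1,\bv_2)}
\sum_{j<N}k^{-j/2}P_{aj}(\bv)
+O\left(k^{-N/2}\langle\bv\rangle^{3N+1}\right)\right].
\end{align*}
Moreover:
\begin{enumerate}
\item $P_{a0}=\chi(\tau_a)$, and $P_{aj}$ has degree $\le3j$ and parity
$(-1)^j$;
\item $P_{aj}$ depends on $\chi$ as a linear combination of
$\chi(\tau_a),\dots,\chi^{(j)}(\tau_a)$;
\item if the charts are taken from smooth $S^1$-equivariant families, the
coefficients of $P_{aj}$ are smooth in $(m_x,m_y)$ along the branch of the
concentration locus determined by $\tau_a$.
\end{enumerate}
\end{thm}

The statement in \cite{p4} concerns the range $\|\bv\|\le C\,k^\epsilon$ with
$0<\epsilon<1/6$. There our remainder is $O(k^{\epsilon-3N(1/6-\epsilon)})$,
and the $j$-th term is $O(k^{-3j(1/6-\epsilon)})$ because $\Re\Q\le0$.
Applying the theorem with a larger $N$ and estimating the extra terms
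separately, we see that the remainder is in fact $O(k^{-3N(1/6-\epsilon)})$.
Thus Theorem \ref{thm:scaling} contains Theorem 1.2 of \cite{p4}. At
$\bv=\mathbf0$ the odd terms vanish, and the expansion proceeds in powers of
$1/k$.

For the trace formula, let $E$ be a regular value of $f$ and set
$M_E=f^{-1}(E)$. Consider the pairs $(\sigma,Y)$ where
$\sigma\in\mathrm{supp}(\chi)$ and $Y$ is a connected component of the fixed
locus of $\phi^M_\sigma$ that meets $M_E$. By \S\ref{sctn:periods} there are
finitely many such pairs. Each $Y$ is a complex submanifold transverse to
$M_E$, and $x_\sigma=e^{i\vartheta(\sigma,Y)}x$ on $\pi^{-1}(Y)$ for a
constant $\vartheta(\sigma,Y)$. Let $d_Y=\dim_\C Y$, and let $D(\sigma,Y)$ be
the complex determinant of $\mathrm{id}-\dd\phi^M_{-\sigma}$ on the normal
bundle of $Y$. It is holomorphic on $Y$, hence constant.

\begin{thm}\label{thm:trace}
If $E$ is a regular value of $f$, there are constants $c_j(\sigma,Y)$ such
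that, as $k\to+\infty$,
\begin{align*}
\sum_j\widehat\chi(kE-\lambda_{kj})\sim\sum_{(\sigma,Y)}
&\left(\frac k\pi\right)^{d_Y-1}
\frac{e^{ik(\vartheta(\sigma,Y)-\sigma E)}}{D(\sigma,Y)}
\int_{Y\cap M_E}\frac{\dd V_{Y\cap M_E}}{\|\upsilon_f\|}\\
&\cdot\Big[\chi(\sigma)+\sum_{j\ge1}k^{-j}c_j(\sigma,Y)\Big].
\end{align*}
\end{thm}

Let us compare our argument with earlier ones. Like \cite{p4}, we write $\G_k$
as a time integral of $\Pi_k$. The proof of Theorem \ref{thm:scaling} in
\cite{p4} then cuts off to shrinking time intervals, inserts the scaling
expansion of $\Pi_k$ and two coordinate computations from \cite{p2} and
\cite{p3}, and proves symbol estimates for the resulting amplitude. It applies
stationary phase at a non-real critical point, using an almost analytic
extension of $\chi$, and extracts degree and parity from a sixfold series.

The closest arguments to ours concern compact group actions. In \cite{p1},
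where the exponent $\Q$ already appears, the group variable is localized to a
shrinking neighborhood of the stabilizer and rescaled by $k^{-1/2}$, which
leads to a Gaussian integral. We borrow this rescaling. For circle actions see
also Shabtai \cite{sh} and Ioos \cite{i2}; the latter starts from the full
expansion of $\Pi_k$ in \cite{dlm} and works in charts adapted to the action.
Hamiltonians that are not compatible, which we do not consider, are treated
by Zelditch and Zhou \cite{zz} on the diagonal, by Ioos \cite{i1} for the
trace, and by Charles and Le Floch \cite{clf} off the diagonal through a
calculus of Lagrangian states.

Our simplification is to expand nothing until the last step. We keep $\Pi_k$
in the form of a $k$-th power times an amplitude. The rescaled integrand is
then a smooth function of $h=k^{-1/2}$ up to $h=0$, with a Gaussian bound in
time that does not depend on $h$. Taylor's formula in $h$ can therefore be
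integrated over the whole real line, and it gives expansion, remainder, degree
and parity together (Lemma \ref{lem:taylor}). No shrinking neighborhoods occur
and no asymptotic series are multiplied. Nor do we need to know the degree and
parity of the coefficients in the scaling expansion of $\Pi_k$. The only
geometric computation is one quadratic form, which follows in any pair of HLC
systems from the invariance of $\alpha$ (Lemma \ref{lem:flow}).

Lemma \ref{lem:taylor} is a version of Laplace's method. Taylor's formula in
an auxiliary parameter appears in H\"{o}rmander's proof of stationary phase
\cite[\S7.7]{h}, and it is applied in the parameter $k^{-1/2}$ to rescaled
operators in \cite{dlm}. Our proof of Theorem \ref{thm:decay} is an argument
of Ioos (\cite[\S3.1]{i2}; see also \cite{i1}), and the passage to the trace
follows the plan of \cite{p4}.

The proof of Theorem \ref{thm:scaling} consists of
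\S\S\ref{sctn:integral}--\ref{sctn:taylor} and \S\ref{sctn:main}, and is
independent of the other two theorems.

\section{Preliminaries}

We write $O_j$ for a smooth function, or differential form, whose Taylor
series at the origin starts in degree at least $j$.

\subsection{The time integral}\label{sctn:integral}

Replacing $f$ by $f-E$ turns $\lambda_{kj}$ into $\lambda_{kj}-kE$ and
$x_\tau$ into $e^{-i\tau E}x_\tau$. It thus turns $\vartheta_a$ into
$\vartheta_a-\tau_aE$, and $\vartheta(\sigma,Y)$ into
$\vartheta(\sigma,Y)-\sigma E$. So \emph{we assume from now on that $E=0$}.
Since $e_{kj}(x_\tau)=e^{i\tau\lambda_{kj}}e_{kj}(x)$, the definition of
$\G_k$ gives
\begin{equation}\label{eqn:integral}
\G_k(x,y)=\int_\R\chi(\tau)\,\Pi_k(x_\tau,y)\,\dd\tau .
\end{equation}

\subsection{Heisenberg coordinates and the Szeg\"{o} kernel}\label{sctn:szego}

We recall from \cite[\S1.2]{sz} what we need about HLC centered at $x$. They
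consist of a chart $\bw\mapsto m_x+\bw$ on $M$, whose differential at the
origin is a unitary map $\C^d\to T_{m_x}M$, and a lift $\bw\mapsto x+\bw$ of
this chart to $X$ passing through $x$. One sets
$x+(\theta,\bw)=e^{i\theta}(x+\bw)$. The lift comes from a frame of $L$ with
prescribed $2$-jet at $m_x$, and satisfies
\begin{equation}\label{eqn:alpha}
\alpha=\dd\theta+\omega(\bw,\dd\bw)+O_2(\bw).
\end{equation}
On $\C^d$ we have $\omega(\bw_1,\bw_2)=\Im(\overline\bw_1\cdot\bw_2)$, so that
$$
\psi_2(\bw_1,\bw_2)=\bw_1\cdot\overline\bw_2
-\tfrac12\|\bw_1\|^2-\tfrac12\|\bw_2\|^2 .
$$
Locally, HLC can be chosen to depend smoothly on their center, and the chart
on $M$ may be taken to be a geodesic normal chart.

Our one analytic input is the standard description of $\Pi_k$. It does not
involve $f$.

\begin{thm}\label{thm:szego}
There are $\E\in\mathcal{C}^\infty(X\times X)$ and
$B\in\mathcal{C}^\infty(M\times M\times[0,1])$ such that, uniformly and with
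all derivatives,
\begin{equation}\label{eqn:szego}
\Pi_k(x,y)=\left(\frac k\pi\right)^d\E(x,y)^k\,B(m_x,m_y,1/k)+O(k^{-\infty}).
\end{equation}
They satisfy $B(m,m,0)=1$, $\E(x,x)=1$ and
$\E(e^{i\theta}x,e^{i\theta'}y)=e^{i(\theta-\theta')}\E(x,y)$. For some $c>0$,
\begin{equation}\label{eqn:gauss}
|\E(x,y)|\le e^{-c\,\dist(m_x,m_y)^2},
\end{equation}
and in any HLC system
\begin{equation}\label{eqn:jet}
\log\E(x+\bw_1,x+\bw_2)=\psi_2(\bw_1,\bw_2)+O_3 .
\end{equation}
\end{thm}

Charles \cite{ch} deduced this form of $\Pi_k$ from \cite{bs}; see
\cite[Theorem 3.1]{bbs} for a direct proof near the diagonal. We have used
Borel's lemma to write the amplitude as a smooth function of $1/k$. Given
(\ref{eqn:szego}), formula (\ref{eqn:jet}) restates the leading term of
\cite[Theorem 1]{sz}, namely that
$(\pi/k)^d\,\Pi_k(x+\bw_1/\sqrt k,x+\bw_2/\sqrt k)$ tends to
$e^{\psi_2(\bw_1,\bw_2)}$ locally uniformly.

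\subsection{The flow in Heisenberg coordinates}

\begin{lem}\label{lem:flow}
Suppose that $f(m_x)=0$ and $x_\sigma=e^{i\vartheta}y$, and fix HLC centered
at $x$ and at $y$. Let $A$ be the matrix of $\dd_{m_x}\phi^M_{-\sigma}$ and
let $\upsilon=\upsilon_f(m_y)$. Then, for $(\tau,\bw)$ near the origin,
$$
(x+\bw)_{\sigma+\tau}
=y+\big(\vartheta+\tau\,\omega(\upsilon,A\bw)+O_3,\;
A\bw-\tau\upsilon+O_2\big).
$$
\end{lem}

\begin{proof}
The second component is given by the chain rule. For the first, fix
$(\tau,\bw)$ and consider the curve
$$
\gamma(s)=(x+s\bw)_{\sigma+s\tau}=y+\big(\theta(s),\zeta(s)\big).
$$
We compute $\alpha(\dot\gamma)$ in both charts. Since $\zeta(0)=\mathbf 0$,
antisymmetry gives $\omega(\zeta,\dot\zeta)=O(s^2)$. Hence
$\alpha(\dot\gamma)=\dot\theta+O(s^2)$ by (\ref{eqn:alpha}). For the same
reason, $\alpha$ is $O(s^2)$ on the velocity of $s\mapsto x+s\bw$. The flow
preserves $\alpha$ and $f$, and $\alpha(\widetilde\upsilon_f)=-f$, so
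$$
\alpha(\dot\gamma)=\tau\,f(m_x+s\bw)+O(s^2)
=2s\,\tau\,\omega(\upsilon,A\bw)+O(s^2).
$$
Integrating, $\theta(s)=\vartheta+s^2\,\tau\,\omega(\upsilon,A\bw)+O(s^3)$. As
$(\tau,\bw)$ is arbitrary, this identifies the second order Taylor polynomial
of the first component.
\end{proof}

\subsection{Taylor's formula under the integral sign}\label{sctn:taylor}

Write $u=(t,\bv)\in\R\times\R^n$.

\begin{lem}\label{lem:taylor}
Let $\Phi$ be a smooth complex function near the origin of $\R^{1+n}$. Assume
that $\Re\Phi\le0$ and $\Phi=q+O_3$, where $q$ is a quadratic form with
$\Re q(1,\mathbf0)<0$. Then there is $\delta_0>0$ with the following property.
For every $b\in\mathcal{C}^\infty(\R^{1+n}\times[0,1])$ vanishing where
$\|u\|\ge\delta_0$, there are polynomials $S_j$, of degree $\le3j$ and parity
$(-1)^j$, such that for every $N\ge1$
$$
\int_\R e^{\Phi(hu)/h^2}\,b(hu,h^2)\,\dd t
=\sum_{j<N}h^j\int_\R e^{q(u)}S_j(u)\,\dd t
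+O\left(h^N\langle\bv\rangle^{3N+1}\right)
$$
uniformly in $\bv\in\R^n$ and $0<h\le1$.

We have $S_0=b(0,0)$. The coefficients of $S_j$ are universal expressions,
polynomial in the derivatives of $\Phi$ at the origin and linear in those of
$b$ of order $\le j$. If $\Phi$ and $b$ depend smoothly on parameters, then
$\delta_0$ and the estimate are locally uniform in them.
\end{lem}

\begin{proof}
For suitable $c,C>0$ we have $\Re q(u)\le-2c\,t^2$ on the cone
$|t|\ge C\|\bv\|$. Choose $\delta_0$ so small that $\Phi$ is defined near the
closed ball $\|u\|\le\delta_0$, and $\Re\Phi(u)\le-c\,t^2$ on the part of the
cone in this ball. For $h\|u\|\le\delta_0$, set
$$
\varphi(h,u)=\int_0^1(1-s)\,\Phi''(shu)(u,u)\,\dd s .
$$
This equals $\Phi(hu)/h^2$ for $h>0$, and $q(u)$ for $h=0$. Since the cone is
invariant under dilations,
\begin{equation}\label{eqn:cone}
\Re\varphi\le0,\qquad\text{and}\qquad
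\Re\varphi\le-c\,t^2\quad\text{if }|t|\ge C\|\bv\| .
\end{equation}

The integrand $F(h,u)=e^{\varphi(h,u)}\,b(hu,h^2)$, understood to be zero for
$h\|u\|\ge\delta_0$, is smooth in $h\in[0,1]$. Its derivative $\partial_h^NF$
is a universal linear combination of the products
$$
e^\varphi\cdot\partial_h^{j_0}\big[b(hu,h^2)\big]\cdot
\partial_h^{j_1}\varphi\cdots\partial_h^{j_r}\varphi,
\qquad j_0+\dots+j_r=N,\quad j_1,\dots,j_r\ge1 .
$$
The factor $\partial_h^j\varphi$ is $O(\|u\|^{j+2})$, and at $h=0$ it is a
homogeneous polynomial of degree $j+2$. The factor $\partial_h^j[b(hu,h^2)]$
is $O(\langle u\rangle^j)$, and at $h=0$ it is a polynomial with terms of
degrees $j,j-2,\dots$. In each product the top degrees add up to
$N+2r\le3N$. Therefore
$$
\partial_h^NF(0,u)=N!\,e^{q(u)}S_N(u),
$$
with $S_N$ as in the statement, and
$|\partial_h^NF|\le C_N\langle u\rangle^{3N}e^{\Re\varphi}$ on the support of
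$F$. By (\ref{eqn:cone}),
$$
\int_\R\sup_{0\le h\le1}|\partial_h^NF(h,u)|\,\dd t
\le C_N\int_{|t|\le C\|\bv\|}\langle u\rangle^{3N}\dd t
+C_N\int_\R\langle u\rangle^{3N}e^{-ct^2}\dd t ,
$$
which is $O(\langle\bv\rangle^{3N+1})$. Now apply Taylor's formula to
$F(\cdot,u)$ at $h=0$ and integrate in $t$. The constants depend only on
$\Re q(1,\mathbf0)$ and on bounds for finitely many derivatives of $\Phi$ and
$b$, which gives the uniformity.
\end{proof}

\subsection{Periods and fixed loci}\label{sctn:periods}

This subsection is needed only for Theorem \ref{thm:trace}. Assume that $0$ is
a regular value of $f$. Let $M(\sigma)$ be the fixed locus of $\phi^M_\sigma$,
and call $\sigma$ a \emph{period} if $Z=M(\sigma)\cap M_0$ is not empty.

Since $\phi^M_\sigma$ is a holomorphic isometry, the finitely many components
of $M(\sigma)$ are complex submanifolds. With $A=\dd_m\phi^M_{-\sigma}$, the
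tangent space at $m$ is $\ker(A-I)$ and the normal space is
$\mathrm{im}(A-I)$. Over $M(\sigma)$ we can write
$x_\sigma=e^{i\vartheta(m_x)}x$. This map pulls $\alpha$ back to
$\alpha+\dd\vartheta$, so $\vartheta$ is locally constant.

Let $m\in Z$ and $\upsilon=\upsilon_f(m)$. Both $\upsilon$ and the gradient
$2J\upsilon$ of $f$ lie in $\ker(A-I)$. Hence $M(\sigma)$ is transverse to
$M_0$, and the normal vectors to $Z$ at $m$ are the orthogonal sums
\begin{equation}\label{eqn:normal}
\bw=\lambda\,J\upsilon/\|\upsilon\|+\bn,
\qquad\lambda\in\R,\quad\bn\in\mathrm{im}(A-I).
\end{equation}

\begin{lem}\label{lem:periods}
If $\sigma$ is a period, there are $c,\delta>0$ such that, for all $p\in M$
and $|\tau|\le\delta$,
$$
\dist(p_{\sigma+\tau},p)+|f(p)|\ge c\,\big(|\tau|+\dist(p,Z)\big).
$$
\end{lem}

\begin{proof}
Let $p=\exp_m(\bw)$, with $m\in Z$ and $\bw$ as in (\ref{eqn:normal}). In
normal coordinates at $m$,
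$$
\big(p_{\sigma+\tau}-p,\;f(p)\big)
=\big((A-I)\bn-\tau\upsilon,\;2\lambda\|\upsilon\|\big)+O_2(\tau,\bw).
$$
The linear part is injective in $(\tau,\lambda,\bn)$, because $A-I$ is
invertible on its image, which is orthogonal to $\upsilon$. As $Z$ is compact,
the inequality follows for small $\tau$ and for $p$ in an open tubular
neighborhood of $Z$. On the compact complement of this neighborhood the left
hand side is positive at $\tau=0$, hence bounded away from zero for small
$\tau$.
\end{proof}

The periods form a closed set by compactness of $M_0$, and they are isolated
by Lemma \ref{lem:periods}. So $\mathrm{supp}(\chi)$ contains only finitely
many of them.

\section{Proof of Theorem \ref{thm:decay}}

\begin{proof}
By (\ref{eqn:szego}) and (\ref{eqn:gauss}),
$$
|\Pi_k(x,y)|\le C_N\,k^d\,\big(1+\sqrt k\,\dist(m_x,m_y)\big)^{-N}.
$$
With (\ref{eqn:integral}), this gives the estimate with $\dist(m_y,m_x^\chi)$
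in place of $\Delta$.

Next, let $\tau\mapsto x^\sharp_\tau$ be the horizontal lift through $x$ of
$\tau\mapsto(m_x)_\tau$. Conservation of energy gives
$x_\tau=e^{i\tau f(m_x)}x_\tau^\sharp$, so
$$
\G_k(x,y)=\int_\R e^{ik\tau f(m_x)}\,\chi(\tau)\,
\Pi_k(x^\sharp_\tau,y)\,\dd\tau .
$$
We claim that $\partial_\tau^n\,\Pi_k(x^\sharp_\tau,y)=O(k^{d+n/2})$
uniformly. Granting this, $N$ integrations by parts give
$|\sqrt k\,f(m_x)|^N\,|\G_k(x,y)|\le C_N\,k^d$, and the theorem follows.

Put $g(\tau)=\E(x^\sharp_\tau,y)$ and $\ell=\dist((m_x)_\tau,m_y)$. By
(\ref{eqn:szego}), it suffices to show that
$\partial_\tau^n(g^k)=O(k^{n/2})$ for $k\ge2n$. By (\ref{eqn:jet}), the
horizontal derivatives of $\E$ vanish over the diagonal of $M$, so
$g'=O(\ell)$. Expand $\partial_\tau^n(g^k)$ by the Leibniz rule. Consider the
terms in which $r$ of the $k$ factors are differentiated, $p$ of them exactly
once, so that $2r-p\le n$. There are $O(k^r)$ such terms. By
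(\ref{eqn:gauss}), each is $O(\ell^p\,e^{-ck\ell^2/2})=O(k^{-p/2})$. This
proves the claim.
\end{proof}

\section{Proof of Theorem \ref{thm:scaling}}\label{sctn:main}

We first treat a single time.

\begin{prop}\label{prop:single}
In the setting of Lemma \ref{lem:flow}, assume that $\upsilon\neq0$. There is
$\delta>0$ such that, if $\chi$ is supported in
$(\sigma-\delta,\sigma+\delta)$, then for every $N\ge1$ and
$\|\bv\|\le\delta\sqrt k$
\begin{align*}
\G_k\left(x+\frac{\bv_1}{\sqrt k},\,y+\frac{\bv_2}{\sqrt k}\right)
&=\frac{\sqrt2}{\|\upsilon\|}\left(\frac k\pi\right)^{d-1/2}e^{ik\vartheta}\\
&\hspace{-2em}\cdot\left[e^{\Q(A\bv_1,\bv_2)}\sum_{j<N}k^{-j/2}P_j(\bv)
+O\left(k^{-N/2}\langle\bv\rangle^{3N+1}\right)\right].
\end{align*}
The polynomials $P_j$ have properties 1 and 2 of Theorem \ref{thm:scaling},
with $\sigma$ in place of $\tau_a$. If $x$, $\sigma$, $\vartheta$ and the
charts depend smoothly on parameters, so do the coefficients of $P_j$, and
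$\delta$ and the estimate are locally uniform.
\end{prop}

\begin{proof}
For $(\tau,\bv)$ near the origin, define
$$
\Phi(\tau,\bv)=\log\Big(e^{-i\vartheta}\,
\E\big((x+\bv_1)_{\sigma+\tau},\,y+\bv_2\big)\Big).
$$
Then $\Re\Phi\le0$ by (\ref{eqn:gauss}). By Lemma \ref{lem:flow} and
(\ref{eqn:jet}), $\Phi=q+O_3$ with
$$
q(t,\bv)=i\,t\,\omega(\upsilon,A\bv_1)+\psi_2(A\bv_1-t\upsilon,\bv_2).
$$
Let $\rho=\|\upsilon\|$, and let $\xi,\eta\in\C$ be the components of $A\bv_1$
and $\bv_2$ along the unit vector $\upsilon/\rho\in\C^d$. Their real parts
give the $\mathrm v$-components in Definition \ref{defn:Q}, and their
imaginary parts give the $\mathrm t$-components. Since
$\frac12(\xi^2-|\xi|^2)=i\,\Re\xi\,\Im\xi-(\Im\xi)^2$, that definition reads
\begin{align*}
\Q(A\bv_1,\bv_2)
&=\psi_2\big((A\bv_1)_{\mathrm h},\bv_{2\mathrm h}\big)
+\tfrac12(\xi^2-|\xi|^2)+\tfrac12(\overline\eta^2-|\eta|^2)\\
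&=\psi_2(A\bv_1,\bv_2)+\tfrac12(\xi-\overline\eta)^2 .
\end{align*}
Using $\omega(\upsilon,A\bv_1)=\rho\,\Im\xi$, we get
\begin{align}
q(t,\bv)&=\psi_2(A\bv_1,\bv_2)+\rho t\,(\xi-\overline\eta)-\tfrac12\rho^2t^2
\nonumber\\
&=\Q(A\bv_1,\bv_2)-\tfrac12\,(\rho t-\xi+\overline\eta)^2 .\label{eqn:square}
\end{align}

In particular $q(1,\mathbf0)=-\rho^2/2<0$, so Lemma \ref{lem:taylor} applies.
Take $\delta=\delta_0/4$, and fix a smooth function $\kappa(\bv)$ equal to $1$
for $\|\bv\|\le\delta$ and to $0$ for $\|\bv\|\ge2\delta$. Set
$$
b(\tau,\bv,\varepsilon)=\kappa(\bv)\,\chi(\sigma+\tau)\,
B\big((m_x+\bv_1)_{\sigma+\tau},\,m_y+\bv_2,\,\varepsilon\big).
$$
Put $h=k^{-1/2}$ and $u=(t,\bv)$. Insert (\ref{eqn:szego}) in
(\ref{eqn:integral}) and write the time variable as $\sigma+ht$. For
$\|h\bv\|\le\delta$ we obtain
\begin{multline}\label{eqn:rescaled}
\G_k(x+h\bv_1,\,y+h\bv_2)\\
=\left(\frac k\pi\right)^d e^{ik\vartheta}\,h
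\int_\R e^{\Phi(hu)/h^2}\,b(hu,h^2)\,\dd t+O(k^{-\infty}).
\end{multline}

Expand the integral by Lemma \ref{lem:taylor}. By (\ref{eqn:square}) and a
translation of the contour, whose integrand is a Gaussian times a polynomial,
$$
\int_\R e^{q(u)}S_j(u)\,\dd t
=\frac{\sqrt{2\pi}}{\rho}\,e^{\Q(A\bv_1,\bv_2)}\,P_j(\bv),
$$
where
\begin{equation}\label{eqn:Pj}
P_j(\bv)=\frac1{\sqrt{2\pi}}\int_\R e^{-s^2/2}\,
S_j\left(\frac{s+\xi-\overline\eta}{\rho},\,\bv\right)\dd s .
\end{equation}
Since $(k/\pi)^d\,h\,\sqrt{2\pi}=\sqrt2\,(k/\pi)^{d-1/2}$, formula
(\ref{eqn:rescaled}) becomes the stated expansion.

The argument of $S_j$ in (\ref{eqn:Pj}) is $\R$-linear in $(s,\bv)$, and the
Gaussian is even. Hence $P_j$ has degree $\le3j$ and parity $(-1)^j$. Also
$P_0=b(0,0)=\chi(\sigma)$. The dependence on $\chi$ and on parameters follows
from the second paragraph of Lemma \ref{lem:taylor}.
\end{proof}

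\begin{proof}[Proof of Theorem \ref{thm:scaling}]
By equivariance we may take $\theta_1=\theta_2=0$. Using fixed bump functions,
write $\chi=\chi_*+\sum_a\chi_a$. Here $\chi_a$ agrees with $\chi$ near
$\tau_a$ and is supported close enough to $\tau_a$ for Proposition
\ref{prop:single} to apply, while
$\mathrm{supp}(\chi_*)\subseteq\mathrm{supp}(\chi)$ contains no $\tau_a$.

On $\mathrm{supp}(\chi_*)$, the distance from $(m_x)_\tau$ to $m_y$ is bounded
away from zero. After decreasing $\delta$, the same holds for the distance
from $(m_x+\bv_1/\sqrt k)_\tau$ to $m_y+\bv_2/\sqrt k$. By
(\ref{eqn:integral}), (\ref{eqn:szego}) and (\ref{eqn:gauss}), the
contribution of $\chi_*$ is $O(k^{-\infty})$. Since
$\|\upsilon_f(m_y)\|=\|\upsilon_f(m_x)\|$, Proposition \ref{prop:single} shows
that $\chi_a$ contributes the $a$-th summand, with properties 1 and 2.

For property 3, the branch in question is parametrized near $(m_x,\tau_a)$ by
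the immersion $(m,\sigma)\in M_0\times\R\mapsto(m,m_\sigma)$. Rotating either
chart by the circle action changes $\vartheta$ but leaves $\Phi$ and $b$
unchanged. So the coefficients are functions of $(m,\sigma)$, and they are
smooth by the Proposition.
\end{proof}

\section{Proof of Theorem \ref{thm:trace}}

\begin{proof}
The function $\G_k(x,x)$ descends to $M$, and its integral is the left hand
side of the formula. If $\mathrm{supp}(\chi)$ contains no period, then
$\Delta(x,x)$ is bounded away from zero, and the integral is $O(k^{-\infty})$
by Theorem \ref{thm:decay}. Splitting $\chi$ as above, we may thus assume that
it is supported in as small a neighborhood as we wish of one period $\sigma$.

Fix $\epsilon\in(0,1/6)$. By Lemma \ref{lem:periods} and Theorem
\ref{thm:decay}, the points at distance greater than $k^{\epsilon-1/2}$ from
$Z$ contribute $O(k^{-\infty})$. Let $Y$ be a component of $M(\sigma)$ meeting
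$M_0$, of complex codimension $r=d-d_Y$. Parametrize the remaining points near
$Y\cap M_0$ as $\exp_m(\bw/\sqrt k)$, where $m\in Y\cap M_0$, $\bw$ is as in
(\ref{eqn:normal}), and $\|\bw\|\le k^\epsilon$. The volume element becomes
$$
k^{-r-1/2}\,\mathcal V(m,\bw/\sqrt k)\,\dd\bw\,\dd V_{Y\cap M_0}(m),
$$
with $\mathcal V$ smooth and $\mathcal V(m,\mathbf0)=1$.

Using a finite partition of unity in $m$, we may work with a smooth family of
HLC lying over geodesic normal charts. Apply Proposition \ref{prop:single}
with $y=x$ and $\bv_1=\bv_2=\bw$; it holds uniformly in $m$. Let
$\mu_1,\dots,\mu_r$ be the eigenvalues of $A$ on $\mathrm{im}(A-I)$, and let
$n_1,\dots,n_r$ be the coordinates of $\bn$ in a unitary eigenbasis. Then
$$
\Q(A\bw,\bw)=-2\lambda^2-\sum_{l=1}^r(1-\mu_l)\,|n_l|^2 .
$$
Its real part is negative definite, because $|\mu_l|=1$ and $\mu_l\neq1$.

Multiply the expansion by the Taylor expansion of $\mathcal V$. The integrand
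becomes
\begin{multline*}
\frac{\sqrt2}{\|\upsilon_f(m)\|}\left(\frac k\pi\right)^{d-1/2}k^{-r-1/2}\,
e^{ik\vartheta(\sigma,Y)}\\
\cdot\left[e^{\Q(A\bw,\bw)}\sum_{j<N}k^{-j/2}R_j(m,\bw)
+O\left(k^{\epsilon-3N(1/6-\epsilon)}\right)\right],
\end{multline*}
where $R_0=\chi(\sigma)$ and $R_j(m,\cdot)$ is a polynomial of parity
$(-1)^j$. The ball $\|\bw\|\le k^\epsilon$ has volume
$O(k^{(2r+1)\epsilon})$ and $N$ is arbitrary, so we may integrate term by
term. Extending each integral to the whole normal space changes it by
$O(k^{-\infty})$. The terms with $j$ odd then vanish, which leaves an
expansion in powers of $1/k$. Finally,
$$
\int e^{\Q(A\bw,\bw)}\,\dd\bw
=\sqrt{\frac\pi2}\;\prod_{l=1}^r\frac{\pi}{1-\mu_l}
=\frac{\pi^{r+1/2}}{\sqrt2\,D(\sigma,Y)} .
$$
The leading term at $m$ is therefore
$$
\left(\frac k\pi\right)^{d_Y-1}\frac{e^{ik\vartheta(\sigma,Y)}}{D(\sigma,Y)}\,
\frac{\chi(\sigma)}{\|\upsilon_f(m)\|}.
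$$
Integrating over $m$ and summing over $Y$ gives the theorem.
\end{proof}

\end{document}
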